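\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}}

\begin{document}

\title[Cheeger's problem for collinear Gaussian mixtures]{Cheeger's isoperimetric problem for \\ collinear Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a mixture of arbitrarily many standard Gaussians on $\R^n$ whose centers lie on a line, and let $h\le 0.797\ldots$ be the best Cheeger ratio of a half-space perpendicular to that line. We prove that the Cheeger constant equals $h$, and we list all Cheeger sets, whenever $h<0.506\ldots$ or half-lines are at least as good as intervals for the marginal on the line. This extends the known solution for two components. With three components, slabs appear as new Cheeger sets. For all remaining mixtures we show that the Cheeger constant lies between $0.95h$ and $h$.
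\end{abstract}

\maketitle

\section{Introduction and results}

For a probability measure $\mu$ on $\R^n$ and a Borel set $E$ with open $\varepsilon$-neighborhood $E^\varepsilon$, put
\[
\mu_+(E)=\liminf_{\varepsilon\downarrow0}\frac{\mu(E^\varepsilon\setminus E)}{\varepsilon},
\qquad
h_\mu=\inf_{0<\mu(E)<1}\frac{\mu_+(E)}{\min\{\mu(E),1-\mu(E)\}}.
\]
The number $h_\mu$ is the Cheeger constant, and a set attaining it is a Cheeger set. The best constant in the $L^1$-Poincar\'e inequality for $\mu$ is $1/h_\mu$. We write $\gamma$ for the standard Gaussian density and measure in any dimension. In dimension one, $\varphi$ is its density, $\Phi$ its distribution function, and $I=\varphi\circ\Phi^{-1}$.

Ca\~nete, Miranda and Vittone \cite[Question 6]{CMV} raised the isoperimetric problem for sums of Gaussians centered on a line; see also \cite{BDLZ}. Liehr \cite{Liehr} solved the Cheeger problem for two Gaussians: the Cheeger sets are half-spaces perpendicular to the line through the centers. His proof divides the Borel sets into four classes according to their masses under the two components. Here we allow any number of components.

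A collinear mixture is the product of a measure on the line with a Gaussian measure. On the line, the Cheeger constant is determined by half-lines \cite{BH}. For products, the tensorization theorem of Bobkov and Houdr\'e \cite{BH} gives it up to a universal factor. Exact results for products come from comparison with a multiple of the Gaussian profile $I$; see Barthe and Maurey \cite{BM}, Barthe \cite{Barthe}, and the recent extension by Yu \cite{Yu}. Such a comparison cannot certify a cut of unequal masses, since $I(v)>2I(\frac12)\min\{v,1-v\}$ for $v\in(0,1)\setminus\{\frac12\}$. Log-concave perturbations of $\gamma$ are treated in \cite{Rosales,BCM}. Mixtures, by contrast, are log-convex perturbations.

\subsection{Main results}
Let $\eta$ be a probability measure on $\R$ which is not a point mass. After a rigid motion, a collinear mixture has the form
\begin{equation}\label{eq:mu}
\mu(x)=\int_\R\gamma(x-re_1)\,d\eta(r).
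\end{equation}
Its first marginal has density and distribution function
\[
w(t)=\int\varphi(t-r)\,d\eta(r),\qquad Q(t)=\int\Phi(t-r)\,d\eta(r).
\]
We set
\begin{equation}\label{eq:h}
h=\inf_{t\in\R}\frac{w(t)}{\min\{Q(t),1-Q(t)\}}
\end{equation}
and denote by $\mathcal O$ the set of minimizers. If $\eta$ has compact support, then the quotient tends to infinity with $|t|$, so $\mathcal O\neq\emptyset$. Testing with half-spaces gives $h_\mu\le h$, so we assume $h>0$ throughout. One always has $h\le\sqrt{2/\pi}=0.797\ldots$ (see Sections \ref{sec:nested} and \ref{sec:main}). Let
\[
h_0=0.506\ldots\quad\text{be the solution of}\quad \varphi(h_0)=h_0\Phi(h_0).
\]

\begin{theorem}\label{thm:main1}
Let $n\ge1$ and let $\mu$ be given by \eqref{eq:mu}. Assume one of the following:
\begin{enumerate}
\item[(i)] $h<h_0$;
\item[(ii)] for the measure $w\,dt$, every bounded interval has boundary measure at least that of one of the two half-lines of the same mass.
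\end{enumerate}
Then $h_\mu=h$. Up to null sets and complements, the Cheeger sets of $\mu$ are exactly
\begin{enumerate}
\item the half-spaces $\{x_1<t\}$ with $t\in\mathcal O$, and
\item the slabs $\{s<x_1<t\}$ with $s,t\in\mathcal O$ and $Q(t)-Q(s)\ge\frac12$.
\end{enumerate}
\end{theorem}

Condition (i) only asks for one moderately good cut. It places no restriction on the number of components or of modes. The next statement gives sufficient conditions in terms of $\eta$. Its last case is the setting of \cite{Liehr}.

\begin{corollary}\label{cor:main}
The conclusion of Theorem \ref{thm:main1} holds in each of these cases:
\begin{enumerate}
\item $\eta$ has variance at least $7$;
\item $\eta$ is log-concave, or is supported in an interval of length $2$;
\item $\eta$ consists of two atoms.
\end{enumerate}
\end{corollary}

Slabs do occur. Take $\eta=\frac15\delta_{-d}+\frac35\delta_0+\frac15\delta_d$ with $d$ large. Then $h\to0$ as $d\to\infty$, and $\mathcal O$ is symmetric. Its points lie between neighboring centers and cut off mass close to $\frac15$. Hence the middle slab is a Cheeger set.

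We have not been able to prove $h_\mu=h$ when both (i) and (ii) fail. By Proposition \ref{prop:transfer}, it would suffice to verify one inequality for intervals, namely (H3) below. Without any hypothesis we obtain the following.

\begin{theorem}\label{thm:main2}
Every measure of the form \eqref{eq:mu} satisfies $0.95\,h\le h_\mu\le h$.
\end{theorem}

The proofs of both theorems use only that $w$ is a positive $C^2$ density which vanishes at infinity and satisfies $(\log w)''>-1$. Thus they also cover finite mixtures whose components have different variances, all at least $1$, in the direction $e_1$.

\subsection{Outline and proof approach}
As in \cite{BM,Barthe,Ros}, we use Bobkov's inequality and slicing to pass to a nested family of subsets of the line. We then compare the perimeters of these sets with a translated and dilated copy of $I$, which we call an arch. In general no single arch is good enough for all sets. The main point is that one can be chosen for each nested family. Section \ref{sec:arch} studies arches, and Section \ref{sec:nested} makes this choice. Theorem \ref{thm:main1} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}, and Theorem \ref{thm:main2} in Section \ref{sec:last}.

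\section{Gaussian arches}\label{sec:arch}

\subsection{Preliminaries}
Bobkov's inequality \cite{Bobkov} states that
\begin{equation}\label{eq:bobkov}
I\Bigl(\int F\,d\gamma\Bigr)\le\int\sqrt{I(F)^2+|\nabla F|^2}\,d\gamma
\end{equation}
for every Lipschitz function $F:\R^k\to[0,1]$. It contains the Gaussian isoperimetric inequality $\gamma_+(E)\ge I(\gamma(E))$.

An \emph{arch} is a function on $\R$ of the form $B(v)=M\,I((v-\alpha)/M)$ on $[\alpha,\alpha+M]$, extended by zero. It is strictly concave on its support and solves $BB''=-1$ in the interior. Through each point of positive height there is exactly one arch with a prescribed slope. Shrinking an arch by a homothety centered at a point of its base gives an arch below the original one.

\begin{lemma}\label{lma:max}
Let $B,\widetilde B$ be arches, let $c\ge0$, and suppose $\widetilde B>0$ on $(s,t)$. If $B\le\widetilde B+c$ at $s$ and at $t$, then $B\le\widetilde B+c$ on $[s,t]$.
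\end{lemma}
\begin{proof}
At a negative interior minimum of $\widetilde B+c-B$ we would have $B>\widetilde B>0$. The second derivative there would be $1/B-1/\widetilde B<0$, which is impossible.
\end{proof}

\begin{lemma}\label{lma:bobkov}
For every arch $B$ and every bounded Lipschitz function $g:\R\to\R$,
\[
B\Bigl(\int g\,d\gamma\Bigr)\le\int\sqrt{B(g)^2+g'^2}\,d\gamma .
\]
\end{lemma}
\begin{proof}
By scaling we may take $B=I$, extended by zero. We may also assume $m=\int g\,d\gamma\in(0,1)$. Let $\tilde g$ be the truncation of $g$ to $[0,1]$. Let $\tilde m,m_+,m_-$ be the Gaussian means of $\tilde g$, $(g-1)_+$ and $(-g)_+$. Then $\tilde m\in(0,1)$ and $m=\tilde m+m_+-m_-$.

For $t>1$ we have $\gamma(g>t)\le\tilde m$, so concavity gives $I(\gamma(g>t))\ge I'(\tilde m)\gamma(g>t)$. By the coarea formula and Gaussian isoperimetry,
\[
\int_{\{g>1\}}|g'|\,d\gamma\ge I'(\tilde m)m_+,
\quad\text{and likewise}\quad
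\int_{\{g<0\}}|g'|\,d\gamma\ge -I'(\tilde m)m_- .
\]
Adding \eqref{eq:bobkov} for $\tilde g$, we bound the integral in the lemma from below by $I(\tilde m)+I'(\tilde m)(m-\tilde m)\ge I(m)$.
\end{proof}

\subsection{Arches through $(\frac12,\frac h2)$}
In the rest of this section and in the next, $h$ is an arbitrary number in $(0,\sqrt{2/\pi}\,]$. Put
\[
G(z)=\varphi(z)+z\Phi(z)>0,\qquad \rho(z)=\frac{\varphi(z)}{\Phi(z)} .
\]
The function $z/G(z)$ has derivative $\varphi/G^2>0$. The function $\rho$ is strictly decreasing and convex \cite{Sampford}.

Let $B_\lambda$ be the arch with $B_\lambda(\frac12)=\frac h2$ and $B_\lambda'(\frac12)=\lambda$. With $M=h/(2\varphi(\lambda))$, its graph is parametrized by its slope $z$ through
\[
v=\tfrac12+M(\Phi(\lambda)-\Phi(z)),\qquad B_\lambda(v)=M\varphi(z).
\]
We have $B_\lambda(1-v)=B_{-\lambda}(v)$. The support of $B_\lambda$ is $[1-\beta(-\lambda),\beta(\lambda)]$, where $\beta(\lambda)=\frac12+\frac{h}{2\rho(\lambda)}$. Since $\partial_\lambda M=\lambda M$, differentiation yields
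\begin{equation}\label{eq:deriv}
\beta'(\lambda)=MG(\lambda),\qquad
\partial_\lambda B_\lambda(v)=M\bigl(\lambda G(z)-zG(\lambda)\bigr).
\end{equation}
Consequently $B_\lambda(v)$ is nonincreasing in $\lambda$ for $v\le\frac12$ and nondecreasing in $\lambda$ for $v\ge\frac12$. By concavity,
\begin{equation}\label{eq:tangent}
B_h(v)\le hv\quad(v\ge0),\qquad B_\lambda(v)\le h\max\{v,1-v\}\quad(|\lambda|\le h).
\end{equation}

Define $\lambda^*\ge0$ by $\rho(\lambda^*)=h$, and set
\[
L=\min\{h,\lambda^*\}.
\]
The support of $B_\lambda$ lies in $[0,1]$ if and only if $|\lambda|\le\lambda^*$. Moreover $L\le h_0$, and $L=h$ if and only if $h\le h_0$.

For $|\lambda|\le L$ with $\lambda<h$, the set $\{v\in[0,\frac12]:B_\lambda(v)>hv\}$ is an interval $(c(\lambda),\frac12)$, and $B_\lambda(c(\lambda))=hc(\lambda)$.

\begin{lemma}\label{lma:calculus}
The function $c-\beta$ is nondecreasing on $\{\lambda:|\lambda|\le L,\ \lambda<h\}$.
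\end{lemma}
\begin{proof}
Since $c$ is nondecreasing and $\beta$ is continuous, it suffices to consider $\lambda>-\lambda^*$. Then $c(\lambda)>0$, and $B_\lambda$ has a finite slope $z>h$ at $c(\lambda)$. By \eqref{eq:deriv} and implicit differentiation,
\[
c'(\lambda)-\beta'(\lambda)=\frac{M}{z-h}\bigl(hG(\lambda)-\lambda G(z)\bigr).
\]
This is positive for $\lambda\le0$, so let $\lambda>0$. The chord of $B_\lambda$ over $[c(\lambda),\frac12]$ has slope $h$, that is,
\begin{equation}\label{eq:chord}
\varphi(\lambda)-\varphi(z)=h(\Phi(z)-\Phi(\lambda)).
\end{equation}
Using \eqref{eq:chord}, we find
\begin{equation}\label{eq:goal}
hG(\lambda)-\lambda G(z)=(h-\lambda)\varphi(\lambda)-\lambda(z-h)\Phi(z).
\end{equation}
Define $x\in(0,1)$ by $x^2=\varphi(z)/\varphi(\lambda)$. We claim that
\begin{align}
x(z-h)&\le h-\lambda, & 1-x^2&\le 2h(h-\lambda),\label{eq:ab}\\
h\Phi(z)&\le(2-x^2)\varphi(\lambda), & x^2&\ge2h\lambda.\label{eq:cd}
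\end{align}

Identity \eqref{eq:chord} says that $h$ is the barycenter of $\varphi(t)\,dt$ on $[\lambda,z]$. Hence
\[
(z-h)^2\varphi(z)\le2\int_h^z(t-h)\varphi\,dt=2\int_\lambda^h(h-t)\varphi\,dt\le(h-\lambda)^2\varphi(\lambda).
\]
The density $\varphi/\varphi(\lambda)$ on $[\lambda,z]$ is at most $1$ and has mass $(1-x^2)/h$. Its barycenter is therefore at least $\lambda+(1-x^2)/(2h)$. This proves \eqref{eq:ab}.

Next, $\lambda\le\lambda^*$ means $h\Phi(\lambda)\le\varphi(\lambda)$. Together with \eqref{eq:chord}, this gives the first inequality in \eqref{eq:cd}, and also
\[
x^2\varphi(\lambda)\ge h\bigl(2\Phi(\lambda)-\Phi(z)\bigr)\ge h\bigl(2\Phi(\lambda)-1\bigr)\ge2h\lambda\varphi(\lambda).
\]

By the first inequalities in \eqref{eq:ab} and \eqref{eq:cd}, the right-hand side of \eqref{eq:goal} is nonnegative once $\lambda(2-x^2)\le hx$. Suppose instead that $\lambda>hx/(2-x^2)$. Then $h-\lambda<h(1-x)(2+x)/(2-x^2)$, and the second inequality in \eqref{eq:ab} gives
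\[
h^2>k(2-x^2),\qquad h\lambda>kx,\qquad\text{where } k=\frac{1+x}{2(2+x)} .
\]
From $x^2\ge2h\lambda$ we get $x^2+x>1$. Thus $x>\frac12$ and $k>0.3$. Since
\[
(2-x^2+\tfrac x2)^2-\tfrac94(2-x^2)=(1-x)^2(x^2+x-\tfrac12)\ge0,
\]
it follows that
\[
h+\frac\lambda2>\sqrt k\,\frac{2-x^2+x/2}{\sqrt{2-x^2}}>\frac32\sqrt{0.3}>0.8 .
\]
On the other hand, $0<\lambda\le h_0$ and $\rho$ is convex, so
\[
h+\tfrac\lambda2\le\rho(\lambda)+\tfrac\lambda2\le\max\{\sqrt{2/\pi},\tfrac32h_0\}<0.8 .
\]
This is a contradiction.
\end{proof}

In the application of the next lemma, $\tau$ is a mass located in the tails and $h|\tau|$ is a lower bound for its perimeter.

\begin{lemma}\label{lma:shift}
Let $|\lambda|,|\lambda_0|\le L$ and $\Psi(v)=\max\{B_{\lambda_0}(v),h\min\{v,1-v\}\}$. Let $0\le s\le\frac12\le t\le1$ and $\tau\in\R$ satisfy $s+\tau\le\frac12\le t+\tau$. Then
\[
B_\lambda(s+\tau)\le\Psi(s)+h|\tau|\qquad\text{or}\qquad B_\lambda(t+\tau)\le\Psi(t)+h|\tau| .
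\]
\end{lemma}
\begin{proof}
By the symmetry $v\mapsto1-v$ we may assume $\tau\ge0$. Put $\widetilde B=B_{\lambda_0}(\cdot-\tau)$.

\textit{Case 1: $\beta(\lambda)\le\beta(\lambda_0)+\tau$.} The inequality $B_\lambda\le\widetilde B+h\tau$ holds at $\frac12+\tau$ by \eqref{eq:tangent}. It holds on $[\beta(\lambda_0)+\tau,\infty)$ because $B_\lambda$ vanishes there. By Lemma \ref{lma:max} it holds on all of $[\frac12+\tau,\infty)$, which gives the second alternative.

\textit{Case 2: $\beta(\lambda)>\beta(\lambda_0)+\tau$.} Here $\lambda>\lambda_0$. If $B_\lambda(s+\tau)\le h(s+\tau)$, then the first alternative holds. Otherwise $\lambda<h$ and $s+\tau\in(c(\lambda),\frac12)$. Lemma \ref{lma:calculus} gives $c(\lambda)-\tau>c(\lambda_0)$, and so
\[
\widetilde B(v)\ge h(v-\tau)>0\qquad\text{for } v\in[c(\lambda),\tfrac12].
\]
At both ends of this interval $B_\lambda(v)=hv\le\widetilde B(v)+h\tau$. Lemma \ref{lma:max} now gives the first alternative.
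\end{proof}

\section{Nested sets on the line}\label{sec:nested}

Let $J:[0,1]\to[0,\infty)$ satisfy $J(0)=J(1)=0$. We consider sets $A\subset(0,1)$ which are locally finite unions of intervals, disregarding isolated points of $A$ and of its complement. We write $|A|$ for the length of $A$ and put
\[
P(A)=\sum_{v\in\partial A\cap(0,1)}J(v).
\]
We impose three conditions on the pair $(J,h)$.
\begin{enumerate}
\item[(H1)] $J(v)\ge h\min\{v,1-v\}$ on $[0,1]$.
\item[(H2)] There is an arch $B$ with $B\le J$ on $[0,1]$ and $B(\frac12)\ge\frac h2$.
\item[(H3)] $J(s)+J(t)\ge B_L(s+1-t)$ whenever $0\le s\le t\le1$ and $t-s>\frac12$.
\end{enumerate}
The arch in (H2) is supported in $[0,1]$. Hence $h\le\sqrt{2/\pi}$, and $L$ is defined. \emph{If $h\le h_0$, then (H3) follows from (H1) and \eqref{eq:tangent}.}

Conditions (H1) and (H2) imply that
\begin{equation}\label{eq:lambda0}
J\ge B_{\lambda_0}\quad\text{on $[0,1]$ for some }|\lambda_0|\le L .
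\end{equation}
Indeed, shrinking $B$ about $(\frac12,0)$ gives $J\ge B_{\lambda_1}$ with $|\lambda_1|\le\lambda^*$. If $\lambda_1>h$, then $B_h\le B_{\lambda_1}$ on $[\frac12,1]$ and $B_h(v)\le hv$ on $[0,\frac12]$, so $\lambda_0=h$ works. The case $\lambda_1<-h$ is symmetric.

Suppose that $A$ misses a one-sided neighborhood of $\frac12$. Let $(s,t)$ be the component of the complement which contains this neighborhood. Then (H1) gives
\begin{equation}\label{eq:hardy}
P(A)\ge J(s)+J(t)\ge h(s+1-t)\ge h|A| .
\end{equation}
This applies to $A$ or to its complement, so every $A$ satisfies
\begin{equation}\label{eq:cheeger1}
P(A)\ge h\min\{|A|,1-|A|\}.
\end{equation}

\begin{lemma}\label{lma:pair}
Assume {\rm(H1)--(H3)} and let $|\lambda|\le L$. If $A\subset A'$ are finite unions of intervals with $|A|<\frac12<|A'|$, then
\[
P(A)\ge B_\lambda(|A|)\qquad\text{or}\qquad P(A')\ge B_\lambda(|A'|).
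\]
\end{lemma}
\begin{proof}
Call a set $D$ \emph{bad} if $P(D)<B_\lambda(|D|)$. By \eqref{eq:cheeger1}, no set of length $\frac12$ is bad. Suppose that the lemma fails, and choose a bad pair for which $A'\setminus A$ has the fewest components.

\textit{Step 1: the difference is one interval.} Suppose that $U$ is one of several components of $A'\setminus A$. Put $D_1=A\cup U$ and $D_2=A'\setminus U$. Near each point, the sets $D_1,D_2$ coincide with $A,A'$ in some order. Hence
\[
P(D_1)+P(D_2)=P(A)+P(A'),\qquad |D_1|+|D_2|=|A|+|A'| .
\]
Since $B_\lambda$ is concave on $[|A|,|A'|]$, one of the $D_i$ is bad. It can replace $A$ or $A'$, which contradicts minimality. Thus $A'\setminus A=(s,t)$.

If $A$ contained a one-sided neighborhood of $\frac12$, then \eqref{eq:hardy} for its complement and \eqref{eq:tangent} would give $P(A)\ge h(1-|A|)\ge B_\lambda(|A|)$. So $A$ misses a neighborhood of $\frac12$. In the same way, $A'$ contains one. Therefore $s<\frac12<t$.

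\textit{Step 2: the part outside $(s,t)$.} Let $\epsilon_-$ and $\epsilon_+$ be the values of $\mathbf 1_A$ immediately to the left of $s$ and to the right of $t$. If $s=0$ or $t=1$, choose the corresponding value arbitrarily in $\{0,1\}$. Set
\[
\tau=\int_0^s(\mathbf 1_A-\epsilon_-)\,dv+\int_t^1(\mathbf 1_A-\epsilon_+)\,dv .
\]
The first integral is bounded in modulus by the largest boundary point of $A$ in $(0,s)$, and it vanishes if there is none. The second integral behaves symmetrically. By (H1), the common boundary points of $A$ and $A'$ outside $[s,t]$ thus contribute at least $h|\tau|$. We obtain
\begin{align*}
|A|&=\epsilon_-s+\epsilon_+(1-t)+\tau, & P(A)&\ge\epsilon_-J(s)+\epsilon_+J(t)+h|\tau|,\\
|A'|&=|A|+t-s, & P(A')&\ge(1-\epsilon_-)J(s)+(1-\epsilon_+)J(t)+h|\tau| .
\end{align*}

\textit{Case 1: $\epsilon_-\ne\epsilon_+$.} The hypotheses are invariant under reflecting $J$, so assume $(\epsilon_-,\epsilon_+)=(1,0)$. Then $|A|=s+\tau$ and $|A'|=t+\tau$. By (H1) and \eqref{eq:lambda0}, Lemma \ref{lma:shift} shows that one of the two sets is not bad.

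\textit{Case 2: $\epsilon_-=\epsilon_+$.} Passing to complements, which replaces $\lambda$ by $-\lambda$, we may assume $\epsilon_\pm=1$. Put $q=s+1-t$. Then $\tau\le0$, $|A|=q+\tau$ and $|A'|=1+\tau$. By (H1) and \eqref{eq:tangent},
\[
h(q+|\tau|)\le P(A)<B_\lambda(|A|)\le h(1-q+|\tau|),
\]
so $q<\frac12$. Now (H1) and (H3) give
\[
P(A)\ge\max\{B_L(q),hq\}+h|\tau|,\qquad P(A')\ge h|\tau| .
\]
Apply Lemma \ref{lma:shift} with $\lambda_0=L$ and with $(q,1)$ in place of $(s,t)$. Again one of the two sets is not bad.
\end{proof}

\begin{proposition}\label{prop:chain}
Assume {\rm(H1)--(H3)}. Let $\mathcal N$ be a family of finite unions of intervals which is totally ordered by inclusion, and let $m\in(0,1)$. Then there is an arch $B$ such that
\[
B(m)\ge h\min\{m,1-m\}\qquad\text{and}\qquad P(A)\ge B(|A|)\quad\text{for all }A\in\mathcal N .
\]
\end{proposition}
\begin{proof}
For $A\in\mathcal N$ put $\Lambda_A=\{\lambda\in[-L,L]:P(A)\ge B_\lambda(|A|)\}$.

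Let $|A|<\frac12$. We claim that $L\in\Lambda_A$. Since $B_L$ is nondecreasing on $[0,\frac12]$, this is clear if $P(A)\ge\frac h2$. Otherwise \eqref{eq:hardy} cannot apply to the complement of $A$. So it applies to $A$, with $|A|\le s+1-t<\frac12$, and the claim follows from (H3).

By monotonicity in $\lambda$, the set $\Lambda_A$ has the form $[\ell,L]$ if $|A|<\frac12$. Taking complements, it has the form $[-L,\ell']$ if $|A|>\frac12$. It equals $[-L,L]$ if $|A|=\frac12$. Lemma \ref{lma:pair} shows that $\ell\le\ell'$ for any two sets of the first two kinds. Hence all the $\Lambda_A$ have a common point $\lambda$.

Passing to complements, assume $m\le\frac12$. If $B_\lambda(m)\ge hm$, take $B=B_\lambda$. Otherwise $m<\frac12$, and we let $B$ be the arch tangent to the line $hv$ at $v=m$. Then $B(v)\le hv$ for $v\ge0$, and $B(\frac12)<\frac h2$. By \eqref{eq:cheeger1}, this settles the sets with $|A|\le\frac12$.

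If $B(v)>B_\lambda(v)$ for some $v>\frac12$, then Lemma \ref{lma:max} on $[m,v]$ would give $B(\frac12)\ge B_\lambda(\frac12)=\frac h2$. Therefore $B\le B_\lambda$ on $[\frac12,1]$, which settles the other sets.
\end{proof}

\section{Proof of Theorem \ref{thm:main1} and Corollary \ref{cor:main}}\label{sec:main}

We return to the measure \eqref{eq:mu}, with $h$ as in \eqref{eq:h}. From now on $J=w\circ Q^{-1}$. Since $w$ vanishes at infinity, $J$ extends continuously by $J(0)=J(1)=0$. We identify $\R$ with $(0,1)$ through $Q$. Then $|A|$ and $P(A)$ are the mass and the boundary measure of $A$ for $w\,dt$.

The quantity $1+(\log w)''(t)$ is the variance of the probability measure proportional to $\varphi(t-r)\,d\eta(r)$. Consequently
\begin{equation}\label{eq:semi}
JJ''=(\log w)''\circ Q^{-1}>-1\qquad\text{on }(0,1).
\end{equation}

\begin{lemma}\label{lma:kappa}
For all $\kappa\le1$ sufficiently close to $1$, the pair $(J/\kappa,h/\kappa)$ satisfies {\rm(H1)} and {\rm(H2)}.
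\end{lemma}
\begin{proof}
Condition (H1) is the definition of $h$. Let $B$ be the arch tangent to $J$ at $\frac12$, and let $D=J-B$. On the interval where both $J$ and $B$ are positive, \eqref{eq:semi} gives
\[
D''>\frac{D}{JB},\qquad D(\tfrac12)=D'(\tfrac12)=0 .
\]
Comparison for this linear differential inequality shows that $D\ge0$. Hence $D$ is strictly convex, and it has positive limits at both ends of the interval. So these ends are not $0$ or $1$. Thus $B\le J$, and the support of $B$ is a compact subset of $(0,1)$.

Fix a compact neighborhood $K\subset(0,1)$ of that support. For $\kappa$ close to $1$ we have $JJ''\ge-\kappa^2$ on $K$, and the arch tangent to $J/\kappa$ at $\frac12$ is supported in $K$. The same comparison places this arch below $J/\kappa$.
\end{proof}

For a Borel set $E\subset\R^n$, let $f_E(t)$ be the Gaussian measure of the section $\{y\in\R^{n-1}:(t,y)\in E\}$. For $n=1$ we put $f_E=\mathbf 1_E$.

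\begin{proposition}\label{prop:transfer}
Let $0<\kappa\le1$ and $h'>0$, and suppose that $(J/\kappa,h'/\kappa)$ satisfies {\rm(H1)--(H3)}. Then every Borel set $E$ satisfies
\[
\mu_+(E)^2\ge\bigl(h'\min\{\mu(E),1-\mu(E)\}\bigr)^2+(1-\kappa^2)\Bigl(\int I(f_E)\,w\,dt\Bigr)^2 .
\]
\end{proposition}
\begin{proof}
\textit{Step 1.} We show that every Lipschitz function $f:\R\to[0,1]$, with mean $m=\int fw\,dt$, satisfies
\begin{equation}\label{eq:functional}
\int\sqrt{\kappa^2I(f)^2+f'^2}\;w\,dt\ge h'\min\{m,1-m\}.
\end{equation}
We may assume that $f=\Phi(u)$, where $u$ is continuous and piecewise linear with finitely many pieces, all of nonzero slope. To see this, first replace $f$ by $\delta+(1-2\delta)f$. Then approximate $\Phi^{-1}(f)$ in $W^{1,1}([-R,R])$ by such a function, and continue it with slope $1$ outside $[-R,R]$. The continuation contributes at most $2\sup_{|t|\ge R}w$ to $\int|f'|w\,dt$, and this tends to zero as $R\to\infty$.

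The sets $A_y=\{u>y\}$ are nested. The function $g(y)=|A_y|$ is Lipschitz, and $\int g\,d\gamma=m$. For all but finitely many $y$,
\[
P(A_y)=\sum_{u(t)=y}w(t),\qquad |g'(y)|=\sum_{u(t)=y}\frac{w(t)}{|u'(t)|} .
\]
Apply Proposition \ref{prop:chain} to $(J/\kappa,h'/\kappa)$. It gives an arch $B$ with $P(A_y)\ge\kappa B(g(y))$ and $\kappa B(m)\ge h'\min\{m,1-m\}$. By the substitution $y=u(t)$, the triangle inequality and Lemma \ref{lma:bobkov}, the left-hand side of \eqref{eq:functional} equals
\begin{align*}
\int\sum_{u(t)=y}w(t)\sqrt{1+\frac{\kappa^2}{u'(t)^2}}\;d\gamma(y)
&\ge\int\sqrt{P(A_y)^2+\kappa^2g'(y)^2}\;d\gamma(y)\\
&\ge\kappa\int\sqrt{B(g)^2+g'^2}\;d\gamma\ \ge\ \kappa B(m).
\end{align*}
This proves \eqref{eq:functional}.

\textit{Step 2.} We may assume $\mu_+(E)<\infty$, so that $\mu(\overline E\setminus E)=0$. Put
\[
F_\varepsilon=\bigl(1-\varepsilon^{-1}\operatorname{dist}(\cdot,E)\bigr)_+,
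\qquad f_\varepsilon(t)=\int F_\varepsilon(t,y)\,d\gamma(y).
\]
Then $F_\varepsilon\to\mathbf 1_E$ and $f_\varepsilon\to f_E$ almost everywhere, and $\int|\nabla F_\varepsilon|\,d\mu\le\mu(E^\varepsilon\setminus E)/\varepsilon$. Minkowski's inequality and \eqref{eq:bobkov} in the variable $y$ give
\[
\int\sqrt{I(f_\varepsilon)^2+f_\varepsilon'^2}\;w\,dt\le\int\sqrt{I(F_\varepsilon)^2+|\nabla F_\varepsilon|^2}\;d\mu .
\]
Since $\int I(F_\varepsilon)\,d\mu\to0$, we obtain
\begin{equation}\label{eq:liminf}
\liminf_{\varepsilon\downarrow0}\int\sqrt{I(f_\varepsilon)^2+f_\varepsilon'^2}\;w\,dt\le\mu_+(E).
\end{equation}
By Minkowski's inequality once more, the square of the integral in \eqref{eq:liminf} is at least
\[
\Bigl(\int\sqrt{\kappa^2I(f_\varepsilon)^2+f_\varepsilon'^2}\;w\,dt\Bigr)^2+(1-\kappa^2)\Bigl(\int I(f_\varepsilon)\,w\,dt\Bigr)^2 .
\]
Apply \eqref{eq:functional} and let $\varepsilon\downarrow0$.
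\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Choose $\kappa<1$ as in Lemma \ref{lma:kappa}. We verify (H3) for the pair $(J/\kappa,h/\kappa)$. Under (i), we can arrange that $h/\kappa\le h_0$, and then (H3) is automatic. Under (ii), let $q=s+1-t<\frac12$. With the arches and $L$ taken at level $h/\kappa$, we get from \eqref{eq:lambda0} that
\[
\frac{J(s)+J(t)}{\kappa}\ge\frac{\min\{J(q),J(1-q)\}}{\kappa}\ge\min\{B_{\lambda_0}(q),B_{-\lambda_0}(q)\}\ge B_L(q).
\]
Proposition \ref{prop:transfer} with $h'=h$ now gives $h_\mu\ge h$. Hence $h_\mu=h$.

Let $E$ be a Cheeger set. Since $\kappa<1$, the same proposition forces $I(f_E)=0$ almost everywhere. So $E=A\times\R^{n-1}$ up to a null set. By \eqref{eq:liminf} and lower semicontinuity of the weighted total variation, $A$ is, up to a null set, a locally finite union of intervals, and
\[
P(A)\le\mu_+(E)=h\min\{|A|,1-|A|\}.
\]
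After passing to the complement if necessary, \eqref{eq:hardy} applies to $A$, and all inequalities in it must be equalities. This means that
\[
A=(0,s)\cup(t,1),\qquad J(s)=hs,\qquad J(t)=h(1-t),\qquad |A|\le\tfrac12 .
\]
If $s=0$ or $t=1$, then $E$ is one of the listed half-spaces or its complement. Otherwise it is one of the listed slabs or its complement. Conversely, each listed set and its complement has Cheeger ratio $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Let $r^*$ be the median of $w\,dt$. Integrating $w\ge h\min\{Q,1-Q\}$ gives $\min\{Q(t),1-Q(t)\}\le\frac12e^{-h|t-r^*|}$. Hence
\[
8\le1+\operatorname{Var}(\eta)\le\int(t-r^*)^2w\,dt\le\frac2{h^2} .
\]
So $h\le\frac12<h_0$, and (i) holds.

(2) Here $w$ is log-concave. In the first case it is a convolution of log-concave measures. In the second case the variance described before \eqref{eq:semi} is at most $1$. Thus $J$ is concave. The function $s\mapsto J(s)+J(s+v)$ on $[0,1-v]$ is then smallest at an endpoint, which is (ii). This observation is due to Bobkov \cite{Bobkov96}.

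(3) Let $\eta=p\delta_a+(1-p)\delta_b$. A set $A\subset\R$ has boundary measure at least
\[
pI(\gamma(A-a))+(1-p)I(\gamma(A-b)),
\]
with equality for half-lines. When the mass of $A$ is fixed, this expression is a concave function of $\gamma(A-a)$. By the Neyman--Pearson lemma, $\gamma(A-a)$ lies between its values for the two half-lines of that mass. This gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:last}

By Theorem \ref{thm:main1} we may assume $h\ge h_0$. For $\frac12<M\le1$, let $C_M$ be the arch with support $[1-M,1]$, and put
\[
H(M)=2C_M(\tfrac12)=2M\,I\Bigl(\frac1{2M}\Bigr).
\]
The function $H$ is increasing and concave. At level $H(M)$, the arch $B_{\lambda^*}$ is $C_M$. Suppose that $H(M)\le h$ and that
\begin{equation}\label{eq:CM}
J(s)+J(t)\ge C_M(q)\qquad\text{whenever } q=s+1-t<\tfrac12 .
\end{equation}
Then $(J,H(M))$ satisfies (H1)--(H3), and Proposition \ref{prop:transfer} with $\kappa=1$ gives $h_\mu\ge H(M)$. We verify these assumptions for two values of $M$.

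\textit{First choice: $M=h/G(h)$.} For $v=1-M\Phi(z)$ we have
\[
C_M(v)+h(1-v)=M\bigl(\varphi(z)+h\Phi(z)\bigr)\le MG(h)=h .
\]
Thus $C_M(v)\le hv$. This gives $H(M)\le h$, and \eqref{eq:CM} follows from (H1).

\textit{Second choice: $M=h/(2\varphi(0))$.} Clearly $H(M)\le h$. Put $b(v)=M\,I(v/M)$ on $[0,M]$. The arch in (H2) has height at least $h/2$, so its support has length at least $M$. Shrinking it, we obtain an arch below $J$ with support $[\alpha,1-\alpha']$, where $\alpha,\alpha'\ge0$ and $\alpha+\alpha'=1-M$. Since $b$ is subadditive,
\[
J(s)+J(t)\ge b(q'),\qquad q'=(s-\alpha)_++(1-t-\alpha')_+ .
\]
We have $q_0\le q'\le\frac12$, where $q_0=(q-1+M)_+\le M-\frac12$. The function $b$ is concave and symmetric about $M/2$, so $b(q')\ge b(q_0)=C_M(q)$. This is \eqref{eq:CM}.

Now let $h_1=0.639$. If $h\ge h_1$, then $\frac12\le\varphi(0)/h<0.625<\Phi(0.32)$. The second choice therefore gives
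\[
\frac{h_\mu}{h}\ge\frac{I(\varphi(0)/h)}{\varphi(0)}>e^{-0.32^2/2}>0.95 .
\]

If $h_0\le h\le h_1$, we use the first choice. The function $h/G(h)$ is concave for $h>0$, since its derivative $\varphi/G^2$ decreases. Hence $h\mapsto H(h/G(h))-0.95h$ is concave on $[h_0,h_1]$. It is positive at $h_0$, where $H(h_0/G(h_0))=h_0$. It is also positive at $h_1$: there $G(h_1)<0.7973<2\varphi(0)$, so the first choice of $M$ exceeds the second. It is therefore positive on the whole interval, and the proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{Barthe} F. Barthe, \emph{Extremal properties of central half-spaces for product measures}, J. Funct. Anal. 182 (2001), 81--107.
\bibitem{BM} F. Barthe and B. Maurey, \emph{Some remarks on isoperimetry of Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 419--434.
\bibitem{BDLZ} J. Berry, M. Dannenberg, J. Liang and Y. Zeng, \emph{The isoperimetric problem in the plane with the sum of two Gaussian densities}, Involve 11 (2018), 549--567.
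\bibitem{Bobkov96} S. G. Bobkov, \emph{Extremal properties of half-spaces for log-concave distributions}, Ann. Probab. 24 (1996), 35--48.
\bibitem{Bobkov} S. G. Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. 25 (1997), 206--214.
\bibitem{BH} S. G. Bobkov and C. Houdr\'e, \emph{Isoperimetric constants for product probability measures}, Ann. Probab. 25 (1997), 184--205.
\bibitem{BCM} F. Brock, F. Chiacchio and A. Mercaldo, \emph{An isoperimetric inequality for Gauss-like product measures}, J. Math. Pures Appl. 106 (2016), 375--391.
\bibitem{CMV} A. Ca\~nete, M. Miranda and D. Vittone, \emph{Some isoperimetric problems in planes with density}, J. Geom. Anal. 20 (2010), 243--290.
\bibitem{Liehr} L. Liehr, \emph{Cheeger's isoperimetric problem for Gaussian mixtures}, arXiv:2602.14724 (2026).
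\bibitem{Ros} A. Ros, \emph{The isoperimetric problem}, in Global Theory of Minimal Surfaces, Clay Math. Proc. 2 (2005), 175--209.
\bibitem{Rosales} C. Rosales, \emph{Isoperimetric and stable sets for log-concave perturbations of Gaussian measures}, arXiv:1403.4510 (2014).
\bibitem{Sampford} M. R. Sampford, \emph{Some inequalities on Mill's ratio and related functions}, Ann. Math. Statist. 24 (1953), 130--132.
\bibitem{Yu} L. Yu, \emph{Dimension-free isoperimetry near Gaussian contact points}, arXiv:2610.18351 (2026).
\end{thebibliography}

\end{document}
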